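\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\wt}{\widetilde}
\newcommand{\zorb}{\overline{\zeta}^{\rm orb}}

\title{A symmetric formula for orbifold zeta functions of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berglund--H\"ubsch--Henningson duality assigns a pair $(\wt f,\wt G)$ to an invertible polynomial $f$ with a group $G$ of diagonal symmetries. By a theorem of W.~Ebeling and S.~M.~Gusein-Zade, it preserves the reduced orbifold zeta function for an even number of variables and inverts it for an odd one. We give a short, self-contained proof, with no condition on the critical locus of $f$. It expresses the zeta function as a product of linear factors in which $G$ and $\wt G$ play the same role.
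\end{abstract}

\section*{Introduction}
Transposition of the exponent matrix of an invertible polynomial $f$ is the basis of the mirror construction of P.~Berglund and T.~H\"ubsch \cite{BH1}. In its orbifold version \cite{BH2}, a group $G$ of diagonal symmetries of $f$ is replaced by a dual group $\wt G$ of symmetries of the transpose $\wt f$. W.~Ebeling and S.~M.~Gusein-Zade \cite{Zeta} proved that the reduced orbifold zeta functions of $(f,G)$ and $(\wt f,\wt G)$ are equal or mutually inverse, according to the parity of the number of variables.

Their proof writes the contribution of each coordinate torus as $(1-t^\ell)^s$, with $\ell$ the least common multiple of two indices of subgroups, and compares the numbers $\ell$ and $s$ on the two sides. It relies on Varchenko's formula \cite{Varch}, on a duality of isotropy subgroups from \cite{Saito}, and on the computation of orbifold Euler characteristics in \cite{Euler}. A second proof \cite{Enh} carries out this comparison in an enhanced Burnside ring and also rests on \cite{Saito}. For isolated singularities, the theorem follows as well from a finer result on E-functions by Ebeling, Gusein-Zade and A.~Takahashi \cite{EGT}, whose proof uses the classification into chains and loops and explicit bases of their Milnor algebras.

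Here we prove the general theorem without any of these results. We work with the complement of the Milnor fibre, which absorbs the reduction of the zeta function and leaves no exceptional torus. On each torus this complement is fibred by the monomials of $f$. The fibre modulo $G$ is a group. Either it has positive dimension and contributes nothing, or it is finite and its characters form a subgroup of $\wt G$. This gives the product formula (\ref{formula}) below, from which the duality can be read off. No order of a group has to be computed.

Several ingredients come from earlier work. The decomposition into tori and the role of zero blocks in the exponent matrix are taken from \cite{Saito}. Reading monomials as elements of the dual group goes back to M.~Kreuzer \cite{Kreuzer} and M.~Krawitz \cite{Krawitz}. The idea of deducing the duality from an expression symmetric in $G$ and $\wt G$ is that of \cite{EGT}, where the closest relative of (\ref{formula}) can be found. The map given by the monomials of $f$ is well known; B.~Gammage \cite{Gammage}, for example, applies it to Milnor fibres.

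\section{Invertible polynomials}
We write $x^m$ for the Laurent monomial with the exponent vector $m$. For a row vector $\alpha\in\QQ^n$, put $\ee[\alpha]=(e^{2\pi i\alpha_1},\ldots,e^{2\pi i\alpha_n})$. Elements of $(\CC^*)^n$ are regarded as diagonal matrices.

Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers with rows $E_1,\ldots,E_n$ and with $\det E\neq0$. It defines the \emph{invertible polynomial}
$$
f(x)=x^{E_1}+\ldots+x^{E_n}.
$$
(Other non-zero coefficients can be removed by rescaling the variables.) The \emph{transpose} $\wt f$ is defined in the same way by $E^T$. Both polynomials may have non-isolated critical points. Their groups of diagonal symmetries are the finite groups
$$
G_f=\{\ee[\beta]:\beta E^T\in\ZZ^n\},\qquad
G_{\wt f}=\{\ee[\alpha]:\alpha E\in\ZZ^n\}.
$$
One pairs $\ee[\alpha]\in G_{\wt f}$ with $g=\ee[\beta]\in G_f$ by $\exp(2\pi i\,\alpha E\beta^T)=g^{\alpha E}$. This pairing is perfect, since $\alpha E$ and $\beta E^T$ run through all of $\ZZ^n$.

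\begin{definition}[\cite{BH2}]
The \emph{dual} of a subgroup $G\subset G_f$ is its annihilator
\begin{equation}\label{dual}
\wt G=\{\ee[\alpha]:\ \alpha E\in\ZZ^n,\ g^{\alpha E}=1\text{ for all }g\in G\}.
\end{equation}
\end{definition}

As the pairing is perfect, the dual of $\wt G$ is $G$.

As in \cite[Section~1]{Zeta}, the \emph{Milnor fibre} of $f$ is $V_f=f^{-1}(1)\subset\CC^n$, and the \emph{monodromy} is the action of $g_0=\ee[q]\in G_f$, where the vector of weights $q$ solves $Eq^T=(1,\ldots,1)^T$. For $\ee[\alpha]\in G_{\wt f}$ this gives (cf.\ \cite{Zeta,Enh})
\begin{equation}\label{det}
g_0^{\alpha E}=\exp\bigl(2\pi i(\alpha_1+\ldots+\alpha_n)\bigr)=\det\ee[\alpha].
\end{equation}

\section{Orbifold zeta function}
For a space $X$ with a homeomorphism $h\colon X\to X$, put
$$
\zeta(X)=\zeta(X;t)=\prod_{k\ge0}\det\bigl({\rm id}-t\,h^*\mid H^k_c(X;\CC)\bigr)^{(-1)^k}.
$$
Unless stated otherwise, $h$ is induced by $g_0$. The Euler characteristic $\chi$ is also taken with compact support. We use two standard rules, which come from the long exact sequence and from the K\"unneth formula.
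\begin{enumerate}
\item[(a)] If $Y\subset X$ is closed and invariant, then $\zeta(X)=\zeta(Y)\,\zeta(X\setminus Y)$.
\item[(b)] If a transformation of $Y\times X$ acts factorwise and is trivial on $H^*_c(Y;\CC)$, then $\zeta(Y\times X)=\zeta(X)^{\chi(Y)}$.
\end{enumerate}
Rule (a) is applied to a stratification by removing the strata in order of increasing dimension.

Recall two consequences of the Smith normal form. An algebraic subgroup of a torus is the product of a torus and a finite group, and so is its quotient by a finite subgroup. For a sublattice $\Lambda\subset\ZZ^k$, the subgroup $\{x\in(\CC^*)^k: x^m=1\text{ for }m\in\Lambda\}$ has dimension $k-\operatorname{rk}\Lambda$, and its algebraic characters are the monomials $x^m$, $m\in\ZZ^k/\Lambda$.

\begin{lemma}\label{group}
Let $A=(\CC^*)^d\times F$ with a finite abelian group $F$. The zeta function of the translation by $a\in A$ is $1$ if $d>0$. If $d=0$, it is $\prod_\psi(1-\psi(a)t)$, where $\psi$ runs through the characters of $A$.
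\end{lemma}

\begin{proof}
A translation of $\CC^*$ is properly homotopic to the identity, and $\chi(\CC^*)=0$. Hence (b) gives the first claim. If $d=0$, the characters $\psi$ form an eigenbasis of the space $H^0_c(A;\CC)$ of functions on $A$, with eigenvalues $\psi(a)$.
\end{proof}

\begin{definition}[\cite{Zeta}]
The \emph{reduced orbifold zeta function} of $f$ with respect to a subgroup $G\subset G_f$ is
$$
\zorb_{f,G}(t)=\prod_{g\in G}\frac{\zeta(V_f^g/G;\ t/\det g)}{1-t/\det g}\,,
$$
where $V_f^g$ is the set of points of $V_f$ fixed by $g$.
\end{definition}

The substitution $t\mapsto t/\det g$ is the age shift of \cite{Zeta}, because $\exp(2\pi i\operatorname{age}(g))=\det g$.

For $I\subset I_0=\{1,\ldots,n\}$, let $\ZZ^I\subset\ZZ^n$ and $\QQ^I\subset\QQ^n$ consist of the vectors vanishing outside $I$. Let $(\CC^*)^I\subset\CC^n$ be the torus of points whose non-zero coordinates are exactly those indexed by $I$; for $I=\emptyset$ it is the origin. Put
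$$
G^I=\{g\in G: g_j=1\text{ for }j\in I\},\qquad
U^I=\{x\in(\CC^*)^I: f(x)\neq1\}.
$$
The fixed subspace $(\CC^n)^g$ is stratified by the tori $(\CC^*)^I$ with $g\in G^I$. By (a) and Lemma~\ref{group}, only the origin contributes to $\zeta((\CC^n)^g/G)$, which is therefore $1-t$. The complement of $V_f^g$ in $(\CC^n)^g$ is stratified by the corresponding sets $U^I$. Thus $(1-t)/\zeta(V_f^g/G)$ is the product of their zeta functions $\zeta(U^I/G)$. Inserting this in the definition and replacing $g$ by $g^{-1}$, we get
\begin{equation}\label{strata}
\zorb_{f,G}(t)^{-1}=\prod_{I\subset I_0}\ \prod_{g\in G^I}\zeta(U^I/G;\ t\det g).
\end{equation}

The monomials of $f$ which do not vanish on $(\CC^*)^I$ are indexed by $R_I=\{i:E_i\in\ZZ^I\}$. Let $r=|R_I|$, and let $N_I$ be the kernel of the homomorphism
$$
p\colon(\CC^*)^I\to(\CC^*)^r,\qquad p(x)=(x^{E_i})_{i\in R_I}.
$$
The rows of $E$ are linearly independent, so $r\le|I|$ and $\dim N_I=|I|-r$. The group $G_f$ acts on $(\CC^*)^I$ through translations by elements of $N_I$. In particular, $N_I/G$ is a group on which $g_0$ acts by a translation.

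\begin{lemma}\label{fibre}
One has $\zeta(U^I/G)=\zeta(N_I/G)^{(-1)^r}$.
\end{lemma}

\begin{proof}
The set $U^I$ is the preimage under $p$ of
$$
B_r=\{u\in(\CC^*)^r:u_1+\ldots+u_r\neq1\}.
$$
Here $B_0$ is a point. For $r>0$, forgetting $u_r$ identifies $(\CC^*)^r\setminus B_r$ with $B_{r-1}$, so that $\chi(B_r)=-\chi(B_{r-1})$. Hence $\chi(B_r)=(-1)^r$.

Stratify $B_r$ by the signs ($+$, $0$ or $-$) of the real and imaginary parts of $u_1,\ldots,u_r$ and $u_1+\ldots+u_r-1$ (cf.\ \cite{BZ}). Each stratum $C$ is convex, so it carries continuous branches of the functions $\log u_i$. The matrix $(E_{ij})_{i\in R_I,\,j\in I}$ has rank $r$ and thus a right inverse $L$. Then $s(u)=\exp(L\log u)$, with $\exp$ and $\log$ taken coordinatewise, is a section of $p$ over $C$. The map $(u,y)\mapsto s(u)y$ is a homeomorphism $C\times N_I\to p^{-1}(C)$, under which $G_f$ acts on the second factor only. By (b), $\zeta(p^{-1}(C)/G)=\zeta(N_I/G)^{\chi(C)}$. The claim follows from (a), since $\sum_C\chi(C)=\chi(B_r)$.
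\end{proof}

\section{Orbifold zeta functions of dual pairs}
Let $f$ be any invertible polynomial in $n$ variables and let $G$ be any subgroup of $G_f$. Call a pair $(I,J)$ of subsets of $I_0$ a \emph{cover} of $E$ if $|I|+|J|=n$ and every non-zero entry of $E$ lies in a column indexed by $I$ or in a row indexed by $J$. Equation~(\ref{duality}) in the following statement is the theorem of \cite{Zeta}.

\begin{theorem}
One has
\begin{equation}\label{formula}
\zorb_{f,G}(t)^{-1}=\prod_{(I,J)}\ \prod_{g\in G^I}\ \prod_{\wt g\in\wt G^J}
\bigl(1-t\det g\,\det\wt g\bigr)^{(-1)^{|I|}},
\end{equation}
where $(I,J)$ runs through the covers of $E$. Consequently,
\begin{equation}\label{duality}
\zorb_{\wt f,\wt G}(t)=\Bigl(\zorb_{f,G}(t)\Bigr)^{(-1)^n}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $I$ and write $R=R_I$. A pair $(I,J)$ is a cover exactly when $I_0\setminus J$ is a subset of $R$ with $|I|$ elements.

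If $|R|<|I|$, there is no such $J$. In this case $N_I/G$ has positive dimension, and $\zeta(U^I/G)=1$ by Lemmas~\ref{group} and~\ref{fibre}.

If $|R|=|I|$, there is exactly one, namely $J=I_0\setminus R$. In this case $N_I$ is finite with character group $\ZZ^I/\ZZ^RE$, and $\alpha\mapsto\alpha E$ is an isomorphism $\QQ^R\to\QQ^I$. Hence the characters of $N_I/G$ are the $G$-invariant monomials $x^{\alpha E}$ with $\alpha\in\QQ^R/\ZZ^R$ and $\alpha E$ integral. By (\ref{dual}), the rule $x^{\alpha E}\mapsto\wt g=\ee[\alpha]$ maps them bijectively onto the elements of $\wt G$ whose coordinates outside $R$ equal $1$, that is, onto $\wt G^J$. By (\ref{det}), the character corresponding to $\wt g$ takes the value $\det\wt g$ at $g_0$. Lemmas~\ref{group} and~\ref{fibre} now give
$$
\zeta(U^I/G;t)=\prod_{\wt g\in\wt G^J}(1-t\det\wt g)^{(-1)^{|I|}}.
$$
Substituting the two cases in (\ref{strata}), we obtain (\ref{formula}).

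Finally, $(I,J)$ is a cover of $E$ if and only if $(J,I)$ is a cover of $E^T$, and the dual of $\wt G$ is $G$. Thus the product (\ref{formula}) for $(\wt f,\wt G)$ has the same factors as the one for $(f,G)$, with the exponents $(-1)^{|J|}=(-1)^n(-1)^{|I|}$. This proves (\ref{duality}).
\end{proof}

\begin{remark}
In (\ref{formula}), $\det g$ comes from the age shift and $\det\wt g$ from the monodromy. Their exchange under the duality, pointed out in \cite{Zeta}, thus takes place in each linear factor. Comparing degrees in (\ref{duality}) recovers the theorem of \cite{Euler} on reduced orbifold Euler characteristics.
\end{remark}

\begin{remark}
The proof puts no condition on the weights $q_j$. If they are positive, $V_f$ is equivariantly diffeomorphic to the open Milnor fibre of the germ of $f$ at the origin, so the theorem holds for the germ too. Otherwise one has to use the affine fibre $V_f$. For example, take $f=x_1+x_1^2x_2^2$ and $G=\{1\}$, so that $\wt f=x_1x_2^2+x_2^2$ and $\wt G=\{(1,\pm1)\}$. Both sides of (\ref{duality}) equal $(1-t^2)^{-1}$, whereas the germs of $f$ and $\wt f$ would give $1$ and $(1+t)^{-1}$.
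\end{remark}

\end{document}
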